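\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\bF}{\overline{F}}
\newcommand{\RV}{\mathcal{R}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\title{Criteria for gamma-like tails of perpetuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X=B_1+A_1B_2+A_1A_2B_3+\ldots$ be a perpetuity with discount factors in $(0,1]$. Buraczewski, Dyszewski, Iksanov and Marynych [J. Appl. Probab. \textbf{55} (2018), 368--389] found sufficient conditions for the tail of $X$ to be gamma-like, that is, asymptotic to $ax^ce^{-bx}$. We give conditions which are necessary and sufficient. For dependent $A$ and $B$ we characterize when $X$ inherits the tail of $B$. For independent $A$ and $B$, with $B$ gamma-like of any index $c\in\mr$ and $A$ arbitrarily distributed, we characterize when the tail of $X$ is gamma-like, possibly with a larger power of $x$ and a slowly varying factor. The new power solves an equation involving a ratio of gamma functions. For $c>-1$ we also identify the slowly varying factor, up to a quadratic error.
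\end{abstract}

\section{Introduction}

Consider independent copies $(A_k,B_k)$, $k\in\mn$, of a random vector $(A,B)$, and write $\Pi_0:=1$ and $\Pi_k:=A_1\cdots A_k$. We assume throughout that
$$\mmp\{A\in(0,1]\}=1,\qquad p:=\mmp\{A=1\}<1,$$
and that the series
$$X:=\sum_{k\ge1}\Pi_{k-1}B_k$$
converges a.s., for which $\me\log(1+|B|)<\infty$ suffices. Its sum is known as a \emph{perpetuity}; see the books \cite{BDM,Iks}. Following \cite{BDIM} we call a distribution tail \emph{gamma-like} if it is asymptotic to $ax^ce^{-bx}$ for some $a,b>0$ and $c\in\mr$. We ask when $X$ has such a tail, given that $B$ does.

The available answers are of two kinds. In results of the first kind $X$ inherits the tail of $B$ up to a constant factor. Denisov and Zwart \cite{DZ} give sufficient conditions for independent $A$ and $B$ which cover $c\ge0$ and $c<-1$. Theorem 1 in \cite{BDIM} allows dependence but needs $c<-1$. Related results for risk models appear in \cite{KNT,YY}.

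In results of the second kind the power of $x$ changes. As far as we know, all of these prescribe the distribution of one of the two variables. When $B$ is exactly exponential, $X$ is an exponential functional of a compound Poisson process. Its tail was studied by Maulik and Zwart \cite{MZ}, and then for general $A$ by Haas \cite{Haas} and by Minchev and Savov \cite{MS}. When $A$ has a $\beta(\nu,1)$ distribution, $\me e^{sX}$ is explicit. This is used in Theorem 2 of \cite{BDIM}, where $c=0$, and in the recent paper \cite{II}, where $B$ is bounded from above. In the present paper neither distribution is prescribed, $c$ is arbitrary, and the conditions are necessary as well as sufficient.

For heavy tails, inheritance of the tail of $B$ is the subject of the Grincevi\v{c}ius--Grey theorem \cite{Grey,Grin}. Formulae of the same shape as \eqref{res} below were obtained in \cite{DD,PZ} under assumptions of convolution equivalence.

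\section{Main results}

Put $\bF(x):=\mmp\{B>x\}$, $\varphi(s):=\me e^{sB}$ and $\psi(s):=\me e^{sX}$. We write $\RV_\gamma$ for the class of functions regularly varying at $\infty$ of index $\gamma$, and agree that $0\cdot\infty=0$.

The first result says that the first two terms of the series decide whether $X$ inherits the tail of $B$. No form of that tail is assumed.

\begin{thm}\label{t1}
Assume that $\bF(x)>0$ for all $x$ and that the finite limit
\begin{equation}\label{f}
f(y):=\lim_{x\to\infty}\frac{\mmp\{Ay+B>x\}}{\bF(x)}
\end{equation}
exists for each $y\in\mr$. The ratio $\mmp\{X>x\}/\bF(x)$ has a finite limit as $x\to\infty$ if, and only if, $\me f(B)<\infty$ and
\begin{equation}\label{two}
\lim_{x\to\infty}\frac{\mmp\{B_1+A_1B_2>x\}}{\bF(x)}=\me f(B)+\rho\quad\text{for some }\rho\in[0,1).
\end{equation}
In this case $0<\me f(X)<\infty$ and
\begin{equation}\label{res}
\mmp\{X>x\}\sim\frac{\me f(X)}{1-\rho}\,\bF(x),\quad x\to\infty.
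\end{equation}
\end{thm}

From now on we mostly assume that
\begin{equation}\label{tail}
\bF(x)=x^c\ell(x)e^{-bx},\quad x>0,\qquad\text{where } b>0,\ c\in\mr,\ \ell\in\RV_0.
\end{equation}

\begin{cor}\label{c1}
Suppose \eqref{f}, \eqref{tail} and that either

\noindent (a) $\varphi(b)<\infty$, or

\noindent (b) $\mmp\{B>x\,|\,A\}\le m(A)\bF(x)$ a.s.\ for all $x\ge0$ and some function $m$ with $\me m(A)\varphi(bA)<\infty$.

\noindent Then $\mmp\{X>x\}/\bF(x)$ has a finite limit if, and only if, $\rho:=\me e^{bB}\1_{\{A=1\}}<1$, and in this case \eqref{res} holds.

If $A$ and $B$ are independent and only \eqref{tail} is assumed, then the ratio has a finite limit if, and only if,
\begin{equation}\label{sub}
\me\varphi(bA)<\infty\quad\text{and}\quad p\varphi(b)<1.
\end{equation}
The limit is then $\me\psi(bA)/(1-p\varphi(b))$.
\end{cor}

\begin{rem}
Case (a) contains Theorem 1 of \cite{BDIM} and shows that the inequality $\me e^{bB}\1_{\{A=1\}}<1$ imposed there is necessary. Case (b) applies to every $c$. Without (a) or (b) the constant $\rho$ may be different, see Example \ref{e1}.
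\end{rem}

We now turn to independent $A$ and $B$ and let the power of $x$ change. If $\varphi(b)<\infty$ and $p\varphi(b)<1$, then \eqref{sub} holds. So we may assume that
\begin{equation}\label{D}
\varphi(b)=\infty\quad\text{or}\quad p\varphi(b)\ge1.
\end{equation}
Put $b_*:=b$ if $p=0$; otherwise let $b_*$ be the unique root of $p\varphi(s)=1$ in $(0,b]$. This number is the abscissa of convergence of $\psi$. Further, put
$$\beta:=\begin{cases}c+1,&\text{if } p=0,\\ \min(|c+1|,1),&\text{if } p>0 \text{ and } b_*=b,\\ 1,&\text{if } b_*<b,\end{cases}$$
and note that $\beta\geq0$. For $s<b_*$ close to $b_*$ let $\lambda(s)>0$ be the unique solution of
$$\varphi(s)\,\me A^{\lambda(s)}=1.$$
Finally, define
$$\Lambda_\beta(\theta):=\Big(\frac{\Gamma(\theta)}{\Gamma(\theta-\beta)}\Big)^{1/\beta}\quad(\theta>\beta>0),\qquad \Lambda_0(\theta):=\exp\Big(\frac{\Gamma'(\theta)}{\Gamma(\theta)}\Big)\quad(\theta>0),$$
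and $\Lambda_\beta(\beta):=0$ for $\beta>0$. Each $\Lambda_\beta$ is an increasing bijection of $(\beta,\infty)$ onto $(0,\infty)$. Here is our main result.

\begin{thm}\label{t2}
Let $A$ and $B$ be independent, and suppose \eqref{tail} and \eqref{D}. For each $\theta>0$ the following assertions are equivalent:

\noindent (a) $x\mapsto e^{b_*x}\mmp\{X>x\}$ belongs to $\RV_{\theta-1}$;

\noindent (b) $x\mapsto\psi(b_*-1/x)$ belongs to $\RV_\theta$;

\noindent (c) $\theta\ge\beta$ and $\lim_{s\uparrow b_*}(1-s/b_*)\lambda(s)=\Lambda_\beta(\theta)$.

\noindent If they hold, then
\begin{equation}\label{main}
\mmp\{X>x\}\sim\frac{\psi(b_*-1/x)}{\Gamma(\theta)\,b_*x}\,e^{-b_*x},\quad x\to\infty.
\end{equation}
\end{thm}

\begin{rem}\label{r2}
For $\beta>0$ condition (c) can be read off from the distribution function of $A$, by Lemma \ref{l2} and Karamata's Tauberian theorem. If $p=0$ and $c>-1$, then $e^{bx}\mmp\{X>x\}$ is regularly varying if, and only if, the finite limit
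$$Q:=\lim_{x\to\infty}x^{c+1}\ell(x)\,\mmp\{1-A\le1/x\}$$
exists. Its index $\gamma$ equals $c$ when $Q=0$, and otherwise is the unique root $\gamma>c$ of
\begin{equation}\label{index}
\frac{\Gamma(\gamma+1)}{\Gamma(\gamma-c)}=Q\,b^{-c}\,\Gamma(c+1)\Gamma(c+2).
\end{equation}
If $b_*<b$, the criterion is that $u^{-1}\mmp\{0<1-A\le u\}$ has a finite limit $Q$ as $u\downarrow0$, and the index is $Q/(p^2b_*\varphi'(b_*))$.
\end{rem}

\begin{cor}\label{c2}
Let $A$ and $B$ be independent and let $B$ have a gamma-like tail. Then $X$ has a gamma-like tail if, and only if, either \eqref{sub} holds, or \eqref{D} holds and $\psi(s)\sim K(b_*-s)^{-\theta}$ as $s\uparrow b_*$ for some $K,\theta>0$.
\end{cor}

Our last result expresses this criterion through the tails of $A$ and $B$.

\begin{thm}\label{t3}
Let $A$ and $B$ be independent, $p=0$ and $\bF(x)=ax^ce^{-bx}(1+\epsilon_B(x))$ for $x\ge1$, where $a,b>0$, $c>-1$ and $\epsilon_B(x)\to0$.

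\noindent (I) If $\me(1-A)^{-c-1}<\infty$, then $\mmp\{X>x\}\sim\me\psi(bA)\bF(x)$. Otherwise $X$ can have a gamma-like tail only if
\begin{equation}\label{Atail}
\mmp\{1-A\le1/x\}=qx^{-c-1}(1+\epsilon_A(x)),\quad x\ge1,\qquad\text{where } q>0 \text{ and }\epsilon_A(x)\to0.
\end{equation}
\noindent (II) Suppose \eqref{Atail}. Let $\gamma>c$ solve \eqref{index} with $Q=aq$, and put
$$\mu:=\frac{\Gamma'(\gamma+1)}{\Gamma(\gamma+1)}-\frac{\Gamma'(\gamma-c)}{\Gamma(\gamma-c)},\qquad I(x):=\int_1^x\frac{\epsilon_A^2(y)+\epsilon_B^2(y)}{y}\,\dd y.$$
Then
\begin{equation}\label{second}
\mmp\{X>x\}=x^\gamma e^{-bx}\exp\Big(\frac1\mu\int_1^x\frac{\epsilon_A(y)+\epsilon_B(y)}{y}\,\dd y+R(x)\Big),
\end{equation}
where $R(x)=O(1+I(x))$, and $R(x)$ has a finite limit if $I(\infty)<\infty$.

In particular, assume that $I(\infty)<\infty$, or that $\epsilon_A$ and $\epsilon_B$ are eventually both nonnegative or both nonpositive. Then $X$ has a gamma-like tail if, and only if, the integral in \eqref{second} has a finite limit as $x\to\infty$.
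\end{thm}

\begin{rem}
The proviso in the last assertion cannot be omitted, see Example \ref{e4}. When it fails, and also when $c\le-1$ or $p>0$, our criterion for a \emph{constant} factor in front of $x^{\theta-1}e^{-b_*x}$ is the less explicit one in Corollary \ref{c2}. We do not find the asymptotics of $\mmp\{X>x\}$ when neither \eqref{sub} nor condition (c) holds; this includes the case where $c=-1$ and $e^{bx}\mmp\{X>x\}$ is in $\RV_{-1}$ without being asymptotically proportional to $e^{bx}\bF(x)$. Nor do we treat dependent $A$ and $B$ beyond Theorem \ref{t1}.
\end{rem}

Section \ref{s3} contains examples. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}, respectively. We use Karamata's theorems, the uniform convergence theorem and Potter's bounds \cite[Chapter 1]{BGT} without further reference. The letter $C$ denotes constants which may change from line to line.

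\section{Illustrating examples}\label{s3}

\begin{ex}\label{e1}
Let $\bF(x)=e^{-x}$ for $x\geq0$, and let $\nu>0$. Given $B=y$, let $A=y/(1+y)$ with probability $\min(1,\nu/y)$, and $A=1/2$ otherwise. Then $f(y)=e^{y/2}$, $\me f(B)=2$ and
$$e^x\mmp\{B_1+A_1B_2>x\}=2+\int_0^x\min(1,\nu/y)e^{-(x-y)/y}\dd y+o(1)\to2+\rho,\qquad\rho:=\nu\int_0^\infty\frac{e^{-z}}{1+z}\dd z.$$
By Theorem \ref{t1}, $e^x\mmp\{X>x\}$ has a finite limit precisely when $\rho<1$, and the limit is $\psi(1/2)/(1-\rho)$. Here $\me e^B\1_{\{A=1\}}=0<\rho$. Thus Theorem 1 of \cite{BDIM} becomes false if the condition $c<-1$ is merely deleted.
\end{ex}

In the remaining examples $A$ and $B$ are independent.

\begin{ex}
Let $A$ have density $\nu u^{\nu-1}$ on $(0,1)$, $\me\log(1+|B|)<\infty$ and $\bF(x)=ae^{-bx}+r(x)$ for $x\geq0$, where $e^{bx}r(x)\to0$. Then $\lambda(s)=\nu(\varphi(s)-1)$, so that (c) holds with $\theta=\nu a+1$. Inserting the well-known formula $\psi(s)=\varphi(s)\exp(\nu\int_0^su^{-1}(\varphi(u)-1)\dd u)$ into \eqref{main} gives
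$$\mmp\{X>x\}\sim\frac{a(bx)^{\nu a}e^{-bx}}{\Gamma(\nu a+1)}\exp\Big(\nu\int_0^x\frac{e^{by}-1}{y}r(y)\dd y-\nu\int_{-\infty}^0\frac{e^{by}-1}{y}\mmp\{B\le y\}\dd y\Big).$$
Hence the two integrability conditions on $r$ in Theorem 2 of \cite{BDIM} can be replaced by convergence of the first integral as $x\to\infty$, and this weaker condition is necessary.
\end{ex}

\begin{ex}
Let $B$ be the product of a uniform variable on $(0,1)$ and an independent standard exponential variable. Then $\bF(x)\sim x^{-1}e^{-x}$, $\varphi(s)=-s^{-1}\log(1-s)$ and $\beta=0$. Let $-\log A$ be a gamma process evaluated at an independent exponential time, so that $\me A^\lambda=(1+\log(1+\lambda/\nu))^{-1}$ for some $\nu>0$. Then $(1-s)\lambda(s)\to\nu/e$. Therefore $e^x\mmp\{X>x\}$ belongs to $\RV_{\theta-1}$, where $\Gamma'(\theta)/\Gamma(\theta)=\log\nu-1$. Every index larger than $-1$ arises in this way.
\end{ex}

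\begin{ex}\label{e4}
In Theorem \ref{t3} take $a=b=q=1$, $c=0$ and $\epsilon_B(x)=-\epsilon_A(x)=(\log x)^{-1/2}$ for large $x$. Then $\gamma=1$ and the integral in \eqref{second} converges. Put $v:=-\log(1-s)$ and $\psi_0(s):=(1-s)^{-2}(1+v)^{-1/2}$. As $s\uparrow1$,
$$(1-s)\varphi(s)=1+v^{-1/2}+O(v^{-3/2}),\qquad\frac{\me\psi_0(sA)}{(1-s)\psi_0(s)}=1-v^{-1/2}+\frac1{2v}+O(v^{-3/2}).$$
Hence $\varphi(s)\me\psi_0(sA)<\psi_0(s)$ for $s$ close to $1$. Since $\psi(s)=\varphi(s)\me\psi(sA)$, for such $s$ the maximum of $\psi/\psi_0$ over $[0,s]$ is not attained at $s$. So $\psi/\psi_0$ is bounded, and \eqref{main} gives $\mmp\{X>x\}=o(xe^{-x})$. As $e^x\mmp\{X>x\}$ belongs to $\RV_1$, the tail of $X$ is not gamma-like.
\end{ex}

\section{Proofs of Theorem \ref{t1} and Corollary \ref{c1}}\label{s4}

Put $f_x(y):=\mmp\{Ay+B>x\}/\bF(x)$. The functions $f_x$ and $f$ are nondecreasing, and $\mmp\{AY+B>x\}=\bF(x)\me f_x(Y)$ whenever $Y$ is independent of $(A,B)$.

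\begin{lem}\label{l1}
Suppose \eqref{f}. Let $W$ be unbounded from above, with $\me f(W)<\infty$ and $\me f_x(W)\to\me f(W)+\rho_W<\infty$. Let $c_1$ and $c_2$ be the lower and upper limits of $\mmp\{Y>x\}/\mmp\{W>x\}$, and assume that $c_2<\infty$. Then $\me f(Y)<\infty$ and
$$\me f(Y)+c_1\rho_W\le\liminf_{x\to\infty}\me f_x(Y)\le\limsup_{x\to\infty}\me f_x(Y)\le\me f(Y)+c_2\rho_W.$$
\end{lem}

\begin{proof}
Fix $K>c_2$. If $M$ is so large that $\mmp\{Y>y\}\le K\mmp\{W>y\}$ for $y\ge M$, then
\begin{equation}\label{cmp}
\me[u(Y\vee M)-u(M)]\le K\,\me[u(W\vee M)-u(M)]
\end{equation}
for every nondecreasing $u$. Taking $u=f$ shows that $\me f(Y)<\infty$. Next, write
$$f_x(y)=f_x(y\wedge M)+[f_x(y\vee M)-f_x(M)].$$
Dominated convergence applies to the first summand, for both $Y$ and $W$. Hence \eqref{cmp} with $u=f_x$ gives
$$\limsup_{x\to\infty}\me f_x(Y)\le\me f(Y\wedge M)+K\big(\me f(W)+\rho_W-\me f(W\wedge M)\big).$$
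Let $M\to\infty$ and then $K\downarrow c_2$. The lower bound follows in the same way from the reverse of \eqref{cmp}, which holds for $K<c_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Since $A\le1$ and $B$ is unbounded from above, $\mmp\{X\ge0\}>0$. As $f(0)=1$, it follows that $\me f(X)>0$. Also, $\mmp\{X>x\}/\bF(x)=\me f_x(X)$, and the ratio in \eqref{two} is $\me f_x(B)$.

\smallskip\noindent{\sc Necessity.} Let $\me f_x(X)\to c_X<\infty$. By Fatou's lemma $0<\me f(X)\le c_X$. Lemma \ref{l1} with $W=X$ and $Y=B$ gives $\me f(B)<\infty$ and \eqref{two} with $\rho=1-\me f(X)/c_X$.

\smallskip\noindent{\sc Sufficiency.} We construct a stochastic majorant, an idea due to Grey \cite{Grey} and also used in \cite{BDIM}. For $K>1$ let $Y_K$ be independent of $(A,B)$, with $\mmp\{Y_K>x\}=\min(1,K\bF(x))$. For every $M$,
$$\me f(Y_K)\le f(M)+K\me[f(B\vee M)-f(M)],$$
so that $\me f(Y_K)=o(K)$ as $K\to\infty$. Fix $K$ with $\me f(Y_K)+K\rho<K$. By Lemma \ref{l1} with $W=B$ there is $x_0>0$ such that $\mmp\{AY_K+B>x\}\le\mmp\{Y_K>x\}$ for $x\ge x_0$.

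Let $Z$ be independent of everything else and distributed as $Y_K$ given $Y_K>x_0$. Then $\mmp\{AZ+B>x\}\le\mmp\{Z>x\}$: for $x\geq x_0$ divide the last inequality by $\mmp\{Y_K>x_0\}$, and for $x<x_0$ the right-hand side is $1$. By induction, $\sum_{k\le n}\Pi_{k-1}B_k+\Pi_nZ$ is stochastically dominated by $Z$ for each $n$. As $Z>0$, so is $X$.

Thus the lower and upper limits $c_1$, $c_2$ of $\mmp\{X>x\}/\bF(x)$ are finite. Lemma \ref{l1} with $W=B$ and $Y=X$ yields $\me f(X)+c_1\rho\le c_1\le c_2\le\me f(X)+c_2\rho$, which is \eqref{res}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
We may take $b=1$. Split the event $\{B_1+A_1B_2>x\}$ into the parts where $B_2\le M$, where $B_1\le M<B_2$, and where $B_1,B_2>M$. By dominated convergence the probabilities of the first two parts, divided by $\bF(x)$, tend to $\me f(B)\1_{\{B\le M\}}$ and $\me e^B\1_{\{A=1,B\le M\}}$. We claim that
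\begin{equation}\label{neg}
\lim_{M\to\infty}\limsup_{x\to\infty}\mmp\{B_1+A_1B_2>x,\ B_1>M,\ B_2>M\}/\bF(x)=0.
\end{equation}
Granting this, $\me f(B)$ and $\rho=\me e^B\1_{\{A=1\}}$ are finite and the limit in \eqref{two} equals their sum, so that Theorem \ref{t1} applies.

For $u\in(0,1]$ and $x>2M\geq2$ the probability $J_x(u):=\mmp\{B_1+uB_2>x,\,B_1>M,\,B_2>M\}$ does not exceed
$$\me\bF(x-uB)\1_{\{M<B\le x/(2u)\}}+\me\bF((x-B)/u)\1_{\{M<B\le x/2\}}+\bF(x/2)\bF(x/(2u)).$$
By \eqref{tail}, $\bF(x-z)\le Ce^z\bF(x)$ for $0\le z\le x/2$, and $\bF(y/u)\le Ce^{-(1-u)y/2}\bF(y)$ for $y\ge1$. Therefore
\begin{equation}\label{J}
J_x(u)/\bF(x)\le C\me e^{uB}\1_{\{B>M\}}+Ce^{-(1-u)x/4}\,\me e^{(1-1/x)B}\1_{\{B>M\}}.
\end{equation}
In case (a) the probability in \eqref{neg} is at most $J_x(1)$, and \eqref{neg} follows.

In case (b) we may assume that $\varphi(1)=\infty$, whence $pm(1)=0$. The probability in \eqref{neg} is at most $\me m(A)J_x(A)$. The function $x\mapsto\varphi(1-1/x)$ is regularly varying. So for $u<1$ the last term in \eqref{J} tends to $0$, and by Potter's bounds it is at most $C\varphi(u)$. Dominated convergence gives \eqref{neg}.

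For independent $A$ and $B$ we have $f(y)=\me e^{yA}$ and $\me f(B)=\me\varphi(A)$. Finiteness of this quantity is necessary by Theorem \ref{t1}, and it implies (b) with $m\equiv1$.
\end{proof}

\section{Proofs of Theorem \ref{t2} and Corollary \ref{c2}}\label{s5}

Replacing $B$ by $b_*B$ we assume that $b_*=1$. According to Theorem 3 in \cite{BDIM}, a nondegenerate perpetuity with $A\in(0,1]$ satisfies $\psi(s)<\infty$ whenever $s>0$, $\varphi(s)<\infty$ and $\me e^{sB}\1_{\{A=1\}}<1$. Hence $\psi$ is finite on $[0,1)$.

\subsection{A reduction}

Suppose that $p>0$ and that either $b_*<b$ or $c\le-2$, so that $\beta=1$. As in \cite{BDIM}, let $\tau:=\min\{k:A_k<1\}$. Then $X$ is also the perpetuity generated by the independent variables $\widehat A:=A_\tau<1$ and $\widehat B:=B_1+\ldots+B_\tau$. The function $\lambda$ is unchanged, because
$$\me e^{s\widehat B}=\frac{(1-p)\varphi(s)}{1-p\varphi(s)},\qquad\me\widehat A^\lambda=\frac{\me A^\lambda-p}{1-p}.$$
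Let $U$ be the renewal measure of the probability distribution $pe^y\mmp\{B\in\dd y\}$. This distribution is nonarithmetic by \eqref{tail}, and its mean $p\varphi'(1)$ lies in $(0,\infty]$. For $x>0$,
$$e^x\mmp\{\widehat B>x\}=\frac{1-p}{p}\int_{(x,\infty)}e^{-(y-x)}U(\dd y).$$
We claim that $U((x,x+\delta])\sim\delta\widehat\ell(x)$ for every $\delta>0$ and some $\widehat\ell\in\RV_0$. For a finite mean this is Blackwell's theorem.

If the mean is infinite, then $c=-2$ and the step distribution has its tail in $\RV_{-1}$. Write $U=U_-*U_+$, where $U_-$ and $U_+$ are the renewal measures of the weak descending and the strict ascending ladder heights \cite[Chapter XII]{Feller}. The measure $U_-$ is finite. The tail of the ascending ladder height is the convolution of $U_-$ with the tail of the step, so it belongs to $\RV_{-1}$. For a nonarithmetic distribution on $(0,\infty)$ with such a tail, Theorem 1 of \cite{Eri} states that the renewal measure of $(x,x+\delta]$ is asymptotic to $\delta$ divided by the integral of the tail over $[0,x]$. That integral is nondecreasing and slowly varying, and the claim follows by dominated convergence.

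Consequently $\widehat B$ satisfies \eqref{tail} with $b=1$ and $c=0$, and the new pair has $p=0$ and $\beta=1$. \emph{We may therefore assume that $b=b_*=1$, $c>-2$ and $\beta=|c+1|$.}

\subsection{Notation and two lemmas}

Put $\xi:=1-A$, $L(x):=\me e^{-x\xi}$, $w_B(x):=e^x\bF(x)$ and $\alpha:=\max(c+1,0)$. For $t\in(0,1)$ put
$$h(t):=\psi(1-t),\qquad G(t):=1/\varphi(1-t),\qquad\omega(t):=tG'(t),$$
and let $h(1):=1$. All limits in $t$ are taken as $t\downarrow0$. We denote by $T_\vartheta$ a gamma variable with shape $\vartheta$ and unit scale, with $T_0:=0$. Also, $\log_\beta y:=(y^\beta-1)/\beta$ for $\beta>0$, and $\log_0:=\log$.

By Karamata's theorem $G$ is regularly varying at $0$ of index $\alpha$, and
\begin{equation}\label{om}
\varphi'(1-t)\sim\Gamma(c+2)t^{-2}w_B(1/t),\qquad\omega(t)\sim\Gamma(c+2)t^{-1}w_B(1/t)G(t)^2.
\end{equation}
So $\omega$ is regularly varying at $0$ of index $\beta$, and
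\begin{equation}\label{G}
G(t)\to p,\qquad\frac{G(yt)-G(t)}{\omega(t)}\to\log_\beta y\quad(y>0),\qquad G(t)-p\sim\frac{\omega(t)}\beta\ \text{ if }\beta>0.
\end{equation}
Introduce the measures $M_t(\dd u):=u\,\mmp\{\xi/t\in\dd u\}/\omega(t)$ on $[0,\infty)$.

\begin{lem}\label{l2}
Let $\lambda_*\in[0,\infty)$, with $\lambda_*>0$ if $\beta=0$. Then $t\lambda(1-t)\to\lambda_*$ if, and only if,
\begin{equation}\label{C}
\frac{L(y/t)-G(t)}{\omega(t)}\to\log_\beta(\lambda_*/y)\quad\text{for all }y>0.
\end{equation}
In this case $M_t\to\kappa u^\beta\dd u$ vaguely on $[0,\infty)$, where $\kappa:=\lambda_*^\beta/\Gamma(\beta+1)$.
\end{lem}

\begin{proof}
For each $\varepsilon>0$ there is $\delta>0$ with $L((1+\varepsilon)x)-e^{-\delta x}\le\me A^x\le L(x)$. Hence \eqref{C} is equivalent to the same relation with $\me A^{y/t}$ in place of $L(y/t)$. The limit in that relation is positive for $y<\lambda_*$ and negative for $y>\lambda_*$, so it implies $t\lambda(1-t)\to\lambda_*$.

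Conversely, let $t\lambda(1-t)\to\lambda_*$. For small $t$ we have $\me A^{y/t}\le G(zt)$ if $z>\lambda_*/y$, and $\me A^{y/t}\ge G(zt)$ if $0<z<\lambda_*/y$. Also $\me A^{y/t}\ge p$, which serves as the lower bound when $\lambda_*=0$. Now \eqref{G} gives \eqref{C}.

The functions of $y$ in \eqref{C} are convex, so their derivatives converge too. This means that $\int e^{-yu}M_t(\dd u)\to\lambda_*^\beta y^{-\beta-1}$, and the continuity theorem for Laplace transforms applies.
\end{proof}

\begin{lem}\label{l3}
Assume that $\limsup_{t\downarrow0}M_t([0,K])<\infty$ for all $K$. Let $\chi_t$ be functions on $[0,1/t)$ with $\chi_t(0)=0$ and $|\chi_t(u)|\le C(1+u)^{-\vartheta}$ for some $\vartheta>\beta$. Suppose that, along a sequence of values of $t$ tending to $0$, $M_t\to M$ vaguely and $\chi_t(u)/u\to\chi(u)$ uniformly on bounded subsets of $(0,\infty)$, where $\chi$ is continuous on $[0,\infty)$. Then $\me\chi_t(\xi/t)/\omega(t)\to\int\chi\,\dd M$ along this sequence.
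\end{lem}

\begin{proof}
The expression in question is $\int u^{-1}\chi_t(u)M_t(\dd u)$, so only large $u$ need attention. We have $\mmp\{t\le\xi\le2t\}\le C\omega(t)$ for small $t$. Fix $\vartheta'\in(\beta,\vartheta)$. Potter's bounds give $\mmp\{2^jt\le\xi\le2^{j+1}t\}\le C2^{j\vartheta'}\omega(t)$ for small $t$ and all $j\ge0$. Thus $u\ge2^j$ contributes $O(2^{-j(\vartheta-\vartheta')})$, uniformly in $t$.
\end{proof}

Suppose \eqref{C}. Let $\phi_t(0)=\phi(0)=1$, $\phi_t'\to\phi'$ locally uniformly on $[0,\infty)$ with $\phi'$ continuous, and $|\phi_t(u)|\le C(1+u)^{-\vartheta}$ for some $\vartheta>\beta$. Lemma \ref{l3} with $\chi_t(u)=\phi_t(u)-e^{-u}$ gives
\begin{equation}\label{T}
\frac{\me\phi_t(\xi/t)-G(t)}{\omega(t)}\to\mathcal D[\phi]:=\phi(0)\log_\beta\lambda_*+\kappa\int_0^\infty\big(\phi(u)-\phi(0)e^{-u}\big)u^{\beta-1}\dd u,
\end{equation}
and the same is true along sequences. The functional $\mathcal D$ is linear. Direct calculation and the identity $(1+u)^{-\vartheta}=\me e^{-uT_\vartheta}$ show that
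\begin{equation}\label{Dpow}
\mathcal D[e^{-yu}]=\log_\beta(\lambda_*/y),\qquad\mathcal D[(1+u)^{-\vartheta}]=\log_\beta(\lambda_*/\Lambda_\beta(\vartheta))\quad(\vartheta>\beta).
\end{equation}

Put $t':=t+(1-t)\xi$. The identity $\psi(s)=\varphi(s)\me\psi(sA)$ reads
\begin{equation}\label{E}
G(t)h(t)=\me h(t').
\end{equation}
The function $h$ is log-convex and bounded below by $\mmp\{X\geq 0\}>0$. Removing the event $\{A=1\}$ from \eqref{E} we get
\begin{equation}\label{low}
h(t)\ge(1-p)\mmp\{X\ge0\}/(G(t)-p)\to\infty.
\end{equation}
In particular $h(t')\le h(t)$ for small $t$, and (b) forces $\theta\ge\beta$. Let $n(t):=-th'(t)/h(t)$. Differentiation of \eqref{E} gives
\begin{equation}\label{E1}
G(t)n(t)=\omega(t)+\me\Big[\frac{tA}{t'}\,n(t')\frac{h(t')}{h(t)}\Big].
\end{equation}
This is legitimate because $s\psi'(s)$ is bounded on $(0,s_0]$ for each $s_0<1$. For the same reason $tAn(t')/t'\ge-Ct$ for $t\le1/2$.

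Finally, $h$ is analytic in the strip $0<{\rm Re}\,z<1$, where $|h(z)|\le h({\rm Re}\,z)$. So by the theorems of Montel and Vitali, if the functions $x\mapsto h(tx)/h(t)$ are locally bounded on $(0,\infty)$, they have convergent subsequences, and convergence extends to all derivatives, locally uniformly. In particular, (b) is equivalent to $n(t)\to\theta$.

\subsection{Equivalence of (b) and (c)}

The passage to limits of $h(tx)/h(t)$ below is in the spirit of the Drasin--Shea theory \cite[Chapter 5]{BGT}. An equation for a logarithmic derivative, there of the tail itself, is also the main tool in \cite{Haas}.

\smallskip\noindent{\sc Condition \eqref{C} implies that $n$ is bounded from above.} Fix $y>\lambda_*$. For some $\delta>0$ and small $t$ we have $G(t)-L(y/t)\ge2\delta\omega(t)$. Furthermore,
$$\mmp\{\xi\le\varepsilon t\}-L(y/t)\le\me(1-e^{-y\xi/t})\1_{\{\xi\le\varepsilon t\}}\le y\,\omega(t)M_t([0,\varepsilon]).$$
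Hence we can choose $\varepsilon\in(0,1)$ such that $G(t)-\mmp\{\xi\le\varepsilon t\}\ge\delta\omega(t)$ for small $t$.

If $n$ were unbounded from above, there would be arbitrarily small $t$ for which $N:=n(t)$ is the maximum of $n$ over $[t,1)$ and is arbitrarily large. For such $t$, \eqref{E} and \eqref{E1} give
$$\omega(t)\ge N\me\Big[\Big(1-\frac t{t'}\Big)\frac{h(t')}{h(t)}\Big]\ge\frac{N\varepsilon}3\me\Big[\frac{h(t')}{h(t)}\1_{\{\xi>\varepsilon t\}}\Big]\ge\frac{N\varepsilon}3\big(G(t)-\mmp\{\xi\le\varepsilon t\}\big)\ge\frac{N\varepsilon\delta}3\omega(t).$$
This is a contradiction.

\smallskip\noindent{\sc The case $\theta=\beta>0$.} Let $\mmp_t$ be the probability measure with $\mmp$-density $h(t')\1_{\{A<1\}}/((G(t)-p)h(t))$. By \eqref{E1} and \eqref{G},
\begin{equation}\label{nb}
n(t)=\beta+o(1)+\me_t[tAn(t')/t'].
\end{equation}
Condition (c) now means that $L(y/t)-p=o(G(t)-p)$ for all $y>0$. By Potter's bounds this is equivalent to $\mmp\{0<\xi\le t\}=o(G(t)-p)$.

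If this holds, then $\mmp_t\{\xi\le Kt\}\to0$ for each $K$, so $\me_t[t/t']\to0$. Since $n$ is bounded from above, \eqref{nb} gives $n(t)\to\beta$.

Conversely, let $n(t)\to\beta$. Then the expectation in \eqref{nb} tends to $0$. Its integrand is at least $-Ct$ everywhere, and at least $\beta/3$ on $\{\xi\le t\}$ for small $t$. So $\mmp_t\{\xi\le t\}\to0$. Since $h(t')/h(t)$ stays away from $0$ on that event, $\mmp\{0<\xi\le t\}=o(G(t)-p)$.

\smallskip\noindent{\sc Proof of (c) $\Rightarrow$ (b) for $\theta>\beta$.} Here $\lambda_*=\Lambda_\beta(\theta)>0$. Fix $\vartheta\in(\beta,\theta)$. We first show that
\begin{equation}\label{pot}
h(t_1)\le C(t/t_1)^\vartheta h(t),\quad0<t\le t_1\le1.
\end{equation}
By \eqref{Dpow}, $\mathcal D[(1+u)^{-\vartheta}]>0$. This persists when the function is cut off smoothly far from the origin. So \eqref{T} provides $K>1$ and $t_0<1/K$ with
$$\me(t/t')^\vartheta\1_{\{t'\le Kt\}}>G(t),\quad t\le t_0.$$
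In view of \eqref{E}, for $t\le t_0$ the minimum of $z^\vartheta h(z)$ over $z\in[t,Kt]$ cannot be attained at $t$. Thus, for $t\le t_1\le t_0$, the minimum over $[t,Kt_1]$ is attained in $[t_1,Kt_1]$. Since $n$ is bounded from above, this minimum is at least $t_1^\vartheta h(t_1)/C$. This proves \eqref{pot} for $t_1\le t_0$, and the other values of $t_1$ only affect $C$.

Let $\bar n:=\limsup_{t\downarrow 0}n(t)$. Choose $t_j\downarrow0$ such that $n(t_j)\to\bar n$ and $h(t_jx)/h(t_j)\to H(x)$ for all $x>0$. Then $H$ is smooth and positive, $H(x)\le Cx^{-\vartheta}$ for $x\ge1$, and $0\le-xH'(x)\le\bar nH(x)$, with equality on the right at $x=1$.

Apply \eqref{T} along $t=t_jx$ to $\phi_t(u)=h(t+(1-t)tu)/h(t)$, which is allowed by \eqref{pot}. The left-hand side of \eqref{T} vanishes by \eqref{E}. Hence
\begin{equation}\label{lim}
\mathcal D[u\mapsto H(x(1+u))]=0\quad\text{for all }x>0.
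\end{equation}
The bounds on $H$ and $H'$ permit differentiation in $x$. Therefore \eqref{lim} also holds for the function $H_1(x):=\bar nH(x)+xH'(x)$. As $H_1\ge0$ and $H_1(1)=0$, taking $x=1$ gives $\int_0^\infty H_1(1+u)u^{\beta-1}\dd u=0$. So $H_1=0$ and $H(x)=x^{-\bar n}$ on $[1,\infty)$, and in particular $\bar n\ge\vartheta$. Now \eqref{lim} with $x=1$ and \eqref{Dpow} give $\Lambda_\beta(\bar n)=\lambda_*$, that is, $\bar n=\theta$.

The same argument, with $H_1\le0$, shows that $\liminf_{t\downarrow0}n(t)=\theta$.

\smallskip\noindent{\sc Proof of (b) $\Rightarrow$ (c) for $\theta>\beta$.} By \eqref{E} and \eqref{E1}, $\omega(t)=\me\chi_t(\xi/t)$, where, with $z:=t+(1-t)tu$,
$$\chi_t(u):=\Big(n(t)-(1-tu)\frac tz\,n(z)\Big)\frac{h(z)}{h(t)}.$$
By log-convexity $n(z)/z$ is nonincreasing, so $\chi_t\ge0$ for small $t$. Since $h(tx)/h(t)\to x^{-\theta}$ with all derivatives, $\chi_t(u)/u\to\theta(1+u)^{-\theta-1}$ uniformly on bounded sets. Potter's bounds give $\chi_t(u)\le C(1+u)^{-\vartheta}$ for any $\vartheta\in(\beta,\theta)$.

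From $\int u^{-1}\chi_t(u)M_t(\dd u)=1$ we infer that $M_t([0,K])$ is bounded for each $K$. Let $M_{t_j}\to M$ vaguely. For $x>0$ the measures $M_{t_jx}$ then converge to $x^{-1-\beta}$ times the image of $M$ under $u\mapsto u/x$. Lemma \ref{l3} along $t_jx$ yields
$$\theta\int_{[0,\infty)}(x+u)^{-\theta-1}M(\dd u)=x^{\beta-\theta},\quad x>0.$$
The left-hand side is an iterated Laplace transform, so this equation determines $M$. It is satisfied by $\kappa u^\beta\dd u$, where $\kappa$ corresponds to $\lambda_*:=\Lambda_\beta(\theta)$. Thus $M_t\to\kappa u^\beta\dd u$.

Apply Lemma \ref{l3} once more, now to the functions $u\mapsto e^{-yu}-h(z)/h(t)$. By \eqref{E} and \eqref{Dpow},
$$\frac{L(y/t)-G(t)}{\omega(t)}\to\kappa\int_0^\infty\big(e^{-yu}-(1+u)^{-\theta}\big)u^{\beta-1}\dd u=\log_\beta(\lambda_*/y).$$
This is \eqref{C}, and (c) follows from Lemma \ref{l2}.

\subsection{From the transform to the tail}

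Put $w(x):=e^x\mmp\{X>x\}$, so that $h(t)=(1-t)\int_\mr e^{-tx}w(x)\dd x$. By Karamata's Abelian theorem, (a) implies (b) and \eqref{main}. It remains to deduce (a) from (b) and (c). Since $w$ need not be monotone, the Tauberian theorem alone is not enough. We separate the contribution of one large jump, as is done in local renewal theory \cite{Don}, and treat the rest by a maximum principle.

Let $Y:=A_1(B_2+A_2B_3+\ldots)$, and let $\eta\in(0,1)$. Then $w=\sigma+\mathcal Kw$, where
$$\sigma(x):=e^x\mmp\{B_1+Y>x,\,B_1>\eta x\},\quad\mathcal Kv(x):=\me e^B(\mathcal Av)(x-B)\1_{\{B\le\eta x\}},\quad\mathcal Av(y):=\me e^{y-y/A}v(y/A).$$
The operator $\mathcal K$ is positive, and $\mathcal Kv(x)$ depends only on the values of $v$ on $[(1-\eta)x,\infty)$. Put
$$v_0(x):=h(1/x)/x,\qquad\varepsilon(x):=\omega(1/x)/G(1/x)\sim\Gamma(c+2)\,xw_B(x)G(1/x).$$
The function $\varepsilon$ is regularly varying and tends to $\alpha$.

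\smallskip\noindent{\sc The term $\sigma$.} We have $\sigma(x)=e^x\me\bF(\max(x-Y,\eta x))$. The function $k(t):=\me e^{(1-t)Y}=G(t)h(t)$ is regularly varying at $0$ of index $\alpha-\theta\le0$. Hence, under the probability measure with density $e^{(1-1/x)Y}/k(1/x)$, the variable $Y/x$ converges in distribution to $T:=T_{\theta-\alpha}$. The ratio $\sigma(x)/(w_B(x)k(1/x))$ is the expectation under this measure of
$$e^{Y/x}\Big(\frac{w_B(x-Y)}{w_B(x)}\1_{\{Y\le(1-\eta)x\}}+e^{(1-\eta)x-Y}\frac{w_B(\eta x)}{w_B(x)}\1_{\{Y>(1-\eta)x\}}\Big).$$
This variable is uniformly bounded, and $T$ has no atom at $1-\eta$. So the ratio tends to $\me e^T(1-T)^c\1_{\{T\le1-\eta\}}>0$. Consequently, for some $S\in(0,\infty)$,
\begin{equation}\label{sig}
\sigma(x)\sim S\varepsilon(x)v_0(x).
\end{equation}

\smallskip\noindent{\sc The operator $\mathcal K$.} Let $v$ be positive and continuously differentiable, with $xv'(x)/v(x)\to\gamma\in\mr$. We claim that
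\begin{equation}\label{K}
\frac{v(x)-\mathcal Kv(x)}{\varepsilon(x)v(x)}\to D_\eta(\gamma)\in\mr,\qquad\text{and }D_\eta(\gamma)>0\text{ for all small }\eta.
\end{equation}
With $t=1/y$, apply \eqref{T} to $\phi_t(u)=e^{-u/(1-tu)}v(y/(1-tu))/v(y)$. These functions converge to $e^{-u}$ together with their derivatives, and are bounded by $Ce^{-u/2}$. Writing $d:=\log_\beta\lambda_*$ and $\tilde v(y):=G(1/y)v(y)$ we get
$$\mathcal Av(y)=\tilde v(y)\big(1+(d+o(1))\varepsilon(y)\big),\quad y\to\infty.$$
Note that $y\tilde v'(y)/\tilde v(y)\to\gamma-\alpha$. Since $1=G(1/x)\me e^Be^{-B/x}$, we have $1-\mathcal Kv(x)/v(x)=I_1(x)-I_2(x)$, where
\begin{align*}
I_1(x)&:=G(1/x)\,\me e^B\Big(e^{-B/x}-\frac{\tilde v(x-B)}{\tilde v(x)}\1_{\{B\le\eta x\}}\Big),\\
I_2(x)&:=(d+o(1))\,G(1/x)\,\me e^B\frac{\tilde v(x-B)}{\tilde v(x)}\varepsilon(x-B)\1_{\{B\le\eta x\}}.
\end{align*}
The event $\{B\le0\}$ contributes $O(G(1/x)/x)$ to $I_1(x)$, which is $o(\varepsilon(x))$ because $c>-2$. By \eqref{om}, the measures $\me Be^B\1_{\{B>0,\,B/x\in\dd u\}}/(x^2w_B(x))$ converge to $u^{c+1}\dd u$, in the sense that their Laplace transforms do. Furthermore, $u^{-1}(e^{-u}-\tilde v(x(1-u))/\tilde v(x))$ converges uniformly on $(0,\eta]$. Hence
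$$\frac{I_1(x)}{\varepsilon(x)}\to\frac1{\Gamma(c+2)}\int_0^\infty\big(e^{-u}-(1-u)^{\gamma-\alpha}\1_{\{u\le\eta\}}\big)u^c\dd u.$$
Under the measure with density $G(1/x)e^{(1-1/x)B}$ the variable $B/x$ converges in distribution to $T_\alpha$. So, with $\gamma'$ denoting the index of regular variation of $\tilde v\varepsilon$,
$$I_2(x)/\varepsilon(x)\to d\,\me e^{T_\alpha}(1-T_\alpha)^{\gamma'}\1_{\{T_\alpha\le\eta\}}.$$
Let $\eta\downarrow0$. If $c>-1$, these two limits tend to $1/(c+1)$ and $0$. If $c\le-1$, the first tends to $+\infty$ and the second equals $d$. This proves \eqref{K}.

\smallskip\noindent{\sc Comparison.} Put $v_-(x):=x^{\theta-2}$ and $v_+(x):=x^{\theta+1}$. Since $xv_0'(x)/v_0(x)=n(1/x)-1\to\theta-1$, relation \eqref{K} applies to $v_-$, $v_0$ and $v_+$. Fix $\eta$ for which the three limits are positive, and put $c_*:=S/D_\eta(\theta-1)$.

Let $\delta>0$. By \eqref{sig} and \eqref{K} there are $x_0$ and $\delta'>0$ such that on $[x_0,\infty)$
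$$w-\mathcal Kw\le(1+\delta)c_*(v_0-\mathcal Kv_0),\qquad\mathcal Kv_-\le v_-,\qquad\mathcal Kv_+\le(1-\delta'\varepsilon)v_+.$$
Choose $N>0$ so large that $z:=w-(1+\delta)c_*v_0-Nv_-$ is nonpositive on $[(1-\eta)x_0,x_0]$. We have $z\le\mathcal Kz$ on $[x_0,\infty)$. Markov's inequality gives $w(x)\le eh(1/x)$, so that $z/v_+\to0$.

Suppose that $s_*:=\sup_{x\ge(1-\eta)x_0}z(x)/v_+(x)$ is positive. The supremum is then approached on a bounded subset of $[x_0,\infty)$. There $\varepsilon$ is bounded away from $0$, while $z\le\mathcal Kz\le s_*(1-\delta'\varepsilon)v_+$. This is a contradiction. Hence $z\le0$, and $\limsup_{x\to\infty}w(x)/v_0(x)\le(1+\delta)c_*$.

The same argument applied to $(1-\delta)c_*v_0-w-Nv_-$ gives the matching lower bound. Thus $w\sim c_*v_0$, which is (a). The proof of Theorem \ref{t2} is complete.\qed

\begin{proof}[Proof of Corollary \ref{c2}]
Sufficiency follows from Corollary \ref{c1} and Theorem \ref{t2}. Conversely, let $\mmp\{X>x\}\sim Kx^\gamma e^{-b'x}$ and suppose that \eqref{sub} fails. Then \eqref{D} holds. As $\psi$ is finite and unbounded on $[0,b_*)$, we have $b'=b_*$. If $\gamma>-1$, the Abelian theorem gives the second alternative with $\theta=\gamma+1$.

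If $\gamma\le-1$, then $\psi(b_*-t)=O(\log(1/t))$. By \eqref{low} this forces $\beta=0$, that is, $c=-1$ and $b_*=b$. Since $\mmp\{X>x\}\ge\mmp\{X\ge0\}\bF(x)$, we get $\gamma=-1$. Then $\mmp\{X>x\}/\bF(x)$ has a finite limit, and Corollary \ref{c1} gives \eqref{sub}, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s6}

Since $\varphi(s)\sim ab\Gamma(c+1)(b-s)^{-c-1}$, condition \eqref{sub} is equivalent to $\me(1-A)^{-c-1}<\infty$. If it fails and $X$ has a gamma-like tail, then the power of $x$ in that tail exceeds $c$ by Corollary \ref{c1}. Remark \ref{r2} then gives \eqref{Atail}. This proves (I).

For (II) we linearize the equation for $\psi$ around the pure power. Square integrability plays the same role here as in the Hartman--Wintner theorem on differential equations \cite{HW}. Take $b=1$, $\beta=c+1$ and $\theta=\gamma+1$. In this section we use the parametrization
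$$H(t):=\psi(e^{-t}),\qquad g(t):=\varphi(e^{-t}),\qquad t=e^{-v},\qquad\zeta(v):=\log(t^\theta H(t)),$$
in which $H(t)=g(t)\me H(t-\log A)$. For $v\ge0$ define $r(v):=\zeta'(v)$, $e_B(v):=\epsilon_B(e^v)$, and $e_A(v)$ by
$$\mmp\{-\log A\le t\}=qt^\beta(1+e_A(v)).$$
Let these three functions vanish for $v<0$. They are bounded and tend to $0$ as $v\to\infty$; for $r$ this follows from Theorem \ref{t2}. Also, $t^2H''(t)/H(t)$ is bounded on $(0,1]$, and $H$, $H'$ are bounded on $[1,\infty)$.

Write $\|\cdot\|_V$ for the norm in $L^2[0,V]$, and put $J(V):=1+\|e_A\|_V^2+\|e_B\|_V^2$. Replacing $e_A(v)$ by $\epsilon_A(e^v)$ changes $\int_0^Ve_A$ and $\|e_A\|_V^2$ by terms which converge as $V\to\infty$. So, by \eqref{main}, it suffices to prove that
\begin{equation}\label{goal}
\mu\zeta(V)-\int_0^V(e_A+e_B)\,\dd v\ \text{ is } O(J(V)),\text{ and converges if }J\text{ is bounded}.
\end{equation}

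\smallskip\noindent{\sc Two equations for $r$.} Fix a small $\delta>0$. For a bounded function $\phi$ put $\phi^*(v):=\int_\mr|\phi(v-z)|e^{-\delta|z|}\dd z$. Then $\|\phi^*\|_V\le C(\|\phi\|_V+\sup|\phi|)$, and similarly for the norm in $L^1[0,V]$. Set
$$\mathcal E(v):=e_A^*(v)+e_B^*(v)+e^{-\delta v},\qquad\mathcal Q(v):=(r^2+e_A^2+e_B^2)^*(v)+e^{-\delta v}.$$
From $\varphi(s)=s\int_\mr e^{sx}\bF(x)\dd x$ we obtain
$$g(t)=a\Gamma(\beta)t^{-\beta}\big(1+\pi_B*e_B(v)+O(e^{-\delta v})\big),\qquad-tg'(t)/g(t)=\beta+O(\mathcal E(v)),$$
where $\pi_B$ is the density of $-\log T_\beta$. Integration by parts gives, for $j=0,1$,
\begin{equation}\label{parts}
\me H^{(j)}(t-\log A)=q\int_0^{1-t}\Big(\beta u^{\beta-1}H^{(j)}(t+u)-u^\beta e_A(-\log u)H^{(j+1)}(t+u)\Big)\dd u+O(1).
\end{equation}
Substitute $u=t(e^y-1)$. Then
$$\frac{H(t+u)}{H(t)}=e^{-\theta y-\Delta},\qquad\Delta=\Delta(v,y):=\int_0^yr(v-z)\dd z,\qquad|\Delta|\le C+\delta y.$$
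By \eqref{index}, the functions
$$k(y):=aq\Gamma(\beta+1)(e^y-1)^{\beta-1}e^{(1-\theta)y},\qquad\pi(y):=aq\Gamma(\beta)\theta(e^y-1)^\beta e^{-\theta y}$$
are probability densities on $(0,\infty)$. Both decay like $e^{-(\theta-\beta)y}$. The density $k$ has mean $\mu$ and Laplace transform
$$\widehat k(z)=\frac{\Gamma(\theta)\Gamma(\theta-\beta+z)}{\Gamma(\theta-\beta)\Gamma(\theta+z)}.$$
Since $g(t)/H(t)=O(e^{-\delta v})$, formula \eqref{parts} with $j=0$ becomes
$$1=\big(1+\pi_B*e_B(v)\big)\int_0^\infty e^{-\Delta}\Big[k(y)+\Big(1+\frac{r(v-y)}\theta\Big)e_A\big(v-\log(e^y-1)\big)\pi(y)\Big]\dd y+O(e^{-\delta v}).$$
We expand, using
$$|e^{-\Delta}-1|\le Ce^{\delta y}|\Delta|,\qquad|e^{-\Delta}-1+\Delta|\le Ce^{\delta y}\Delta^2,\qquad\Delta^2\le y\int_0^yr^2(v-z)\dd z,$$
and bound each product by a sum of squares. With $\overline k(z):=\int_z^\infty k(y)\dd y$ for $z>0$, the result is
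\begin{equation}\label{eq1}
\overline k*r(v)=\pi_A*e_A(v)+\pi_B*e_B(v)+O(\mathcal Q(v)).
\end{equation}
Here $\pi_A$ is the density of the image of $\pi(y)\dd y$ under $y\mapsto\log(e^y-1)$. Both $\pi_A$ and $\pi_B$ decay at least exponentially at $\pm\infty$.

Next, differentiate $H(t)=g(t)\me H(t-\log A)$ and use \eqref{parts} with $j=1$. The term containing $H''$ contributes $O(e_A^*(v))$. We get
$$\theta+r(v)=\beta+\int_0^\infty e^{-y}(\theta+r(v-y))e^{-\Delta}k(y)\dd y+O(\mathcal E(v)).$$
The constants cancel, because $\theta\widehat k(1)=\theta-\beta$. The part of the integral which is nonlinear in $r$ is bounded by
$$C\int_0^\infty e^{-(1-\delta)y}|\Delta|\big(|\Delta|+|r(v-y)|\big)k(y)\dd y.$$
This is $o(r^*(v))$, as is seen by estimating the first factor $|\Delta|$ by $\int_0^y|r(v-z)|\dd z$ and recalling that $r(v)\to0$. Thus
\begin{equation}\label{eq2}
r(v)-k_1*r(v)=o(r^*(v))+O(\mathcal E(v)),\qquad k_1(z):=e^{-z}k(z)-\theta\int_z^\infty e^{-y}k(y)\dd y,\quad z>0.
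\end{equation}

\smallskip\noindent{\sc Proof of \eqref{goal}.} The relation $(\theta+z)\widehat k(z+1)=(\theta-\beta+z)\widehat k(z)$ shows that
$$1-\widehat k_1(z)=(z+\theta-\beta)\frac{1-\widehat k(z)}z.$$
This function has no zeros with ${\rm Re}\,z\ge0$; its value at $0$ is $(\theta-\beta)\mu$. By the Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS}, a kernel $k_1\in L^1(0,\infty)$ with this property has a resolvent in $L^1(0,\infty)$. Hence $\|r\|_V\le C\|r-k_1*r\|_V$, with $C$ independent of $V$.

Insert \eqref{eq2} and absorb the term $o(r^*)$ into the left-hand side. This gives $\|r\|_V^2\le CJ(V)$, and therefore $\int_0^V\mathcal Q(v)\dd v\le CJ(V)$.

Now integrate \eqref{eq1} over $[0,V]$. If $\phi$ is bounded and tends to $0$ at $\infty$, and $\pi_0$ is an integrable kernel with a finite absolute first moment, then
$$\int_0^V\pi_0*\phi\,\dd v-\Big(\int_\mr\pi_0(z)\dd z\Big)\int_0^V\phi\,\dd v$$
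converges as $V\to\infty$. Since $\overline k$ has integral $\mu$ and $\int_0^Vr\,\dd v=\zeta(V)-\zeta(0)$, we arrive at \eqref{goal}. This proves \eqref{second}.

The last assertion of the theorem is immediate when $I(\infty)<\infty$. Suppose that $I(\infty)=\infty$ and that $\epsilon_A$ and $\epsilon_B$ eventually have one and the same sign. Then the integral in \eqref{second} diverges, and $I(x)$ is of smaller order than its absolute value. So the exponent in \eqref{second} diverges too. Since it is $o(\log x)$, the tail of $X$ is not gamma-like. The proof of Theorem \ref{t3} is complete.\qed

\end{document}
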